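\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title[Concentration around nodal sets]{A short proof of concentration around nodal sets on a closed Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Funano and Sakurai showed that the volume of a closed Riemannian manifold decays exponentially away from the nodal set of a Laplace eigenfunction. We prove this with one integration by parts and one test function, using neither nodal domains nor iteration. The argument gives the optimal bound. We also show that their restricted tail and $L_p$ estimates for eigenfunctions follow from the Chebyshev inequality, without a curvature assumption.
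\end{abstract}

\maketitle

\section{Introduction}

A Laplace eigenfunction with eigenvalue $\lambda$ oscillates at the scale $1/\sqrt{\lambda}$. For example, every point lies within distance $C/\sqrt{\lambda}$ of a zero, where $C$ depends on the manifold (Br\"uning \cite{Br}). Funano and Sakurai \cite{FS} found a version of this fact for volumes in which the constants are universal. The purpose of this note is to give simpler proofs of their main results.

Throughout, $(M,g)$ is a closed Riemannian manifold, $d_g$ is its distance, and $m_g$ is its volume measure scaled to have total mass one. We fix a real function $\varphi_{\lambda}\not\equiv 0$ with $-\Delta\varphi_{\lambda}=\lambda\varphi_{\lambda}$, where $\Delta=\operatorname{div}\nabla$. We write $Z:=\varphi_{\lambda}^{-1}(0)$ and $B_r(Z):=\{x\in M \mid d_g(x,Z)\leq r\}$.

\begin{thm}\label{thm:nodal}
For every $r>0$,
\begin{equation}\label{eq:nodal}
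m_g(M\setminus B_{r}(Z))\leq \frac{1}{\cosh^{2}(\sqrt{\lambda}\,r)}\leq \exp\bigl(1-\sqrt{\lambda}\,r\bigr).
\end{equation}
\end{thm}

The inequality between the outer terms is \cite[Theorem 1.1]{FS}. Its proof there adapts an iteration of Gromov and Milman \cite{GM} to the Dirichlet problem on each nodal domain. Here the iteration is replaced by the identity $\cosh^2-\sinh^2=1$, and the computation takes place on all of $M$ at once. Remark \ref{rem:comparison} compares the two proofs and describes the earlier ideas behind ours.

The other two main results of \cite{FS} concern the size of $\varphi_{\lambda}$ outside a set of small measure. We prove them in the following form, where $\Vert\cdot\Vert_2$ is the norm of $L_2(M,m_g)$.

\begin{thm}\label{thm:tail}
For $\xi\in(0,1)$, the closed set $\Omega:=\{\vert\varphi_{\lambda}\vert\leq \Vert\varphi_{\lambda}\Vert_2/\sqrt{\xi}\}$ satisfies $m_g(\Omega)\geq 1-\xi$ and
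\begin{equation}\label{eq:tail}
m_g\bigl(\Omega\cap\{\vert\varphi_{\lambda}\vert>r\}\bigr)\leq \exp\left(1-\frac{\sqrt{\xi}}{\Vert\varphi_{\lambda}\Vert_2}\,r\right)\qquad (r>0).
\end{equation}
\end{thm}

\begin{cor}\label{cor:lp}
For the same set $\Omega$ and all $p\in[1,\infty)$,
\begin{equation*}
\left(\int_{\Omega}\vert\varphi_{\lambda}\vert^{p}\,dm_g\right)^{\frac1p}\leq \frac{\Vert\varphi_{\lambda}\Vert_2}{\sqrt{\xi}}\leq e\,\Gamma(p+1)^{\frac1p}\,\frac{\Vert\varphi_{\lambda}\Vert_2}{\sqrt{\xi}}.
\end{equation*}
\end{cor}

\begin{rem}
Theorem 1.2 and Corollary 1.3 of \cite{FS} assert the existence of a Borel set of measure at least $1-\xi$ satisfying (\ref{eq:tail}) and the outer inequality of Corollary \ref{cor:lp}, with $C_n\sqrt{\xi}$ in place of $\sqrt{\xi}$. Here $n=\dim M$, and it is assumed there that $\operatorname{Ric}_g\geq -(n-1)$ and that $\lambda$ is large in terms of $n$. The statements above give $C_n=1$ without either assumption.

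The proof in \cite{FS} follows Colding and Minicozzi \cite{CM}, and uses the Bochner formula, a mean value inequality, volume comparison and a covering argument. It also shows that the set can be taken to be a union of balls on which $\nabla\varphi_{\lambda}$ is controlled. That information is not part of the two statements, and we do not recover it.
\end{rem}

Finally, the first inequality in (\ref{eq:nodal}) cannot be improved at any value of $\sqrt{\lambda}\,r$. This is a supplement, and none of the results above depends on it.

\begin{prop}\label{prop:sharp}
Fix $n\geq 2$ and $\lambda,r>0$. The supremum of $m_g(M\setminus B_r(Z))$ over all smooth metrics on the $n$-torus $M$ having $\lambda$ as an eigenvalue, and all corresponding eigenfunctions, equals $1/\cosh^2(\sqrt{\lambda}\,r)$.
\end{prop}

\section{Key estimate}

The eigenvalue equation enters the proof of Theorem \ref{thm:nodal} only through the next inequality. It is a form of Barta's inequality \cite{Ba}, and the computation is the classical Picone identity (see, e.g., \cite{AH}).

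\begin{prop}\label{prop:key}
If a Lipschitz function $f:M\to\mathbb{R}$ vanishes on a neighborhood of $Z$, then
\begin{equation*}
\int_M\bigl(\Vert\nabla f\Vert^2-\lambda f^2\bigr)\,dm_g\geq 0.
\end{equation*}
\end{prop}

\begin{proof}
The quotients $f/\varphi_{\lambda}$ and $f^2/\varphi_{\lambda}$, taken to be zero near $Z$, are Lipschitz on $M$. Multiply $-\Delta\varphi_{\lambda}=\lambda\varphi_{\lambda}$ by $f^2/\varphi_{\lambda}$ and integrate by parts:
\begin{align*}
\lambda\int_M f^2\,dm_g
&=\int_M\Bigl\langle\nabla\varphi_{\lambda},\nabla\frac{f^2}{\varphi_{\lambda}}\Bigr\rangle\,dm_g\\
&=\int_M\Bigl(\Vert\nabla f\Vert^2-\Bigl\Vert\nabla f-\frac{f}{\varphi_{\lambda}}\nabla\varphi_{\lambda}\Bigr\Vert^2\Bigr)\,dm_g.\qedhere
\end{align*}
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{thm:nodal}}

\begin{proof}[Proof of Theorem \ref{thm:nodal}]
The case $\lambda=0$ is trivial, so let $\lambda>0$. Put $A:=M\setminus B_r(Z)$, fix $\epsilon\in(0,r)$, and define
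\begin{equation*}
u:=\sqrt{\lambda}\,\bigl(\min\{d_g(\cdot,Z),r\}-\epsilon\bigr)_{+},\qquad f:=\sinh u,
\end{equation*}
where $t_+:=\max\{t,0\}$. Then $f$ is Lipschitz and vanishes on $B_{\epsilon}(Z)$. On the open set $A$ it is the constant $\sinh(\sqrt{\lambda}\,(r-\epsilon))$. Almost everywhere on $M\setminus A$ we have $\Vert\nabla u\Vert\leq\sqrt{\lambda}$, and so
\begin{equation*}
\Vert\nabla f\Vert^2-\lambda f^2\leq\lambda\,(\cosh^2u-\sinh^2u)=\lambda.
\end{equation*}
After division by $\lambda$, Proposition \ref{prop:key} gives
\begin{align*}
0&\leq m_g(M\setminus A)-\sinh^2\bigl(\sqrt{\lambda}\,(r-\epsilon)\bigr)\,m_g(A)\\
&=1-\cosh^2\bigl(\sqrt{\lambda}\,(r-\epsilon)\bigr)\,m_g(A).
\end{align*}
Letting $\epsilon\to0$ proves the first inequality in (\ref{eq:nodal}). The second holds because $\cosh^2t\geq\cosh t\geq e^{t}/2\geq e^{t-1}$.
\end{proof}

\begin{rem}\label{rem:comparison}
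The proof in \cite{FS} derives a recursion for the volume of the set of points far from a boundary, using piecewise linear functions of the distance. It iterates this recursion, identifies $\lambda$ with the first Dirichlet eigenvalue of each (possibly non-smooth) nodal domain, and sums over the domains. The same iteration is used in the later paper \cite{FS2}. The proof above needs none of these steps. Its only analytic inputs are integration by parts on a closed manifold and the fact that the gradient of a Lipschitz function is bounded almost everywhere by its Lipschitz constant.

Testing a spectral inequality with exponentials of a distance function is an old idea; see Agmon \cite{A} and Brooks \cite{Bro}. The decay rate $2\sqrt{\lambda}$ of the middle term of (\ref{eq:nodal}) is also familiar. It occurs for manifolds and ends of finite volume in \cite{Bro} and in Li and Wang \cite{LW}, and for measures satisfying a Poincar\'e inequality in Bobkov and Ledoux \cite{BL}. The advantage of $\sinh$ over the exponential is that it vanishes at $0$ and still makes $(\sinh')^2-\sinh^2$ constant, so there is no error term from a cutoff to estimate.

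The closest earlier bound with a hyperbolic cosine that we know of is due to Friedman and Tillich \cite{FT}, who obtained it by transferring estimates from graphs to manifolds. For connected $M$ with first positive eigenvalue $\lambda_1$, and disjoint sets $X,Y$ of positive measure, it reads
\begin{equation*}
\cosh\bigl(\sqrt{\lambda_1}\,d_g(X,Y)\bigr)\leq\sqrt{\frac{(1-m_g(X))(1-m_g(Y))}{m_g(X)\,m_g(Y)}}.
\end{equation*}
The sets $A\cap\{\varphi_{\lambda}>0\}$ and $A\cap\{\varphi_{\lambda}<0\}$ are at distance at least $2r$. Their inequality therefore already gives (\ref{eq:nodal}) in the special case where $\lambda=\lambda_1$ and these two sets have equal measure.
\end{rem}

\subsection{Proof of Theorem \ref{thm:tail}}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Put $K:=\Vert\varphi_{\lambda}\Vert_2/\sqrt{\xi}$. By the Chebyshev inequality, $m_g(M\setminus\Omega)\leq\Vert\varphi_{\lambda}\Vert_2^2/K^2=\xi$. If $r\geq K$, the set on the left of (\ref{eq:tail}) is empty. If $r<K$, the right side is $\exp(1-r/K)>1$.
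\end{proof}

\subsection{Proof of Corollary \ref{cor:lp}}

\begin{proof}[Proof of Corollary \ref{cor:lp}]
The first inequality holds because $\vert\varphi_{\lambda}\vert\leq \Vert\varphi_{\lambda}\Vert_2/\sqrt{\xi}$ on $\Omega$ and $m_g(\Omega)\leq1$. The second holds because $\Gamma(p+1)\geq1$ for $p\geq1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sharp}}

We build a warped product with an eigenfunction whose absolute value is close to the test function used for Theorem \ref{thm:nodal}.

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Theorem \ref{thm:nodal} gives the upper bound. For the lower bound we may assume $\lambda=1$, by scaling the metric. Fix $a>\sinh r$ and put $L:=r+1$. Choose a smooth function $\psi:[0,L]\to[0,a]$ with $\psi'>0$ on $[0,L)$ and
\begin{equation*}
\psi(t)=\sinh t\ \text{ on }[0,r],\qquad \psi(t)=a\cos(L-t)\ \text{ near }L.
\end{equation*}
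This is possible because $\sinh(r+\delta)<a\cos\delta$ for small $\delta>0$. Define $w>0$ on $[0,L)$ by $w(0)=1$ and $(\log w)'=-(\psi''+\psi)/\psi'$. Then $w(t)=1/\cosh^2t$ on $[0,r]$, $w$ is constant near $L$, and
\begin{equation}\label{eq:ode}
(w\psi')'=-w\psi.
\end{equation}
Extend $\psi$ to be odd about $0$ and even about $L$, and extend $w$ to be even about both points. By the formulas near $0$ and $L$, the extensions are smooth. They are $4L$-periodic and satisfy (\ref{eq:ode}) on $\mathbb{R}$.

Take a flat torus $(\mathbb{T}^{n-1},g_0)$ and set
\begin{equation*}
M:=(\mathbb{R}/4L\mathbb{Z})\times\mathbb{T}^{n-1},\qquad g:=dt^2+w(t)^{\frac{2}{n-1}}\,g_0.
\end{equation*}
The volume element is $w\,dt\,dv_{g_0}$, so $\Delta\psi=w^{-1}(w\psi')'=-\psi$. The nodal set of the eigenfunction $\psi$ is $Z=\{t\in2L\mathbb{Z}\}$, and the distance from a point $(t,y)$ to $Z$ is the distance from $t$ to $2L\mathbb{Z}$.

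We have $\int_0^r w\,dt=\tanh r$. From (\ref{eq:ode}) and $\psi'(L)=0$ we also get
\begin{equation*}
I:=\int_r^L w\,dt\geq\frac1a\int_r^L w\psi\,dt=\frac{w(r)\,\psi'(r)}{a}=\frac{1}{a\cosh r}.
\end{equation*}
By the symmetries of $w$,
\begin{equation*}
m_g(M\setminus B_r(Z))=\frac{I}{I+\tanh r}\geq\frac{1}{1+a\sinh r}.
\end{equation*}
The right side tends to $1/\cosh^2r$ as $a$ decreases to $\sinh r$.
\end{proof}

\end{document}
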